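\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ew}{\mathsf{E}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}

\title{Distribution-free bounds for the steady-state probability of delay and the number of idle servers in the $GI/GI/n$ queue in the Halfin-Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limiting steady-state probability of delay $p_B$ of the FCFS $GI/GI/n$ queue in the Halfin-Whitt regime with excess parameter $B$, assuming only that inter-arrival times have finite variance and processing times have finite mean. Our central result is that $1-p_B$ lies between two constant multiples of $\min(B,1)$. Unless arrivals are deterministic, the constants do not depend on the processing time distribution at all. With the same uniformity, for $B\le 1$ the limiting probability of more than $x n^{1/2}$ idle servers is $B\exp(-x^2/(2z)+O(1+x))$, where $z$ is the asymptotic peakedness. We also show that $(1-p_B)/B$ converges as $B\to0$, and that for every $B$ the ratio of $p_B$ to the normal tail at $Bz^{-1/2}$ lies in $[1,e]$, where $e$ cannot be replaced by a constant below $2$. This answers a question of Goldberg, whose bounds were one-sided and deteriorated with the second and third moments of the processing time.

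The main tool is an analysis of the limiting system as seen by a typical idle server, based on an energy inequality and a Gaussian change of measure at every time scale.
\end{abstract}

\noindent\emph{Key words:} many-server queues, Halfin-Whitt regime, probability of delay, insensitivity, peakedness, Gaussian process, log-concavity.\quad \emph{MSC:} 60K25.

\section{Introduction.}

In the Halfin-Whitt (H-W) regime, a queue with $n$ servers is run at traffic intensity $1-Bn^{-1/2}$, where $B>0$ is fixed and $n\to\infty$. Halfin and Whitt \cite{HW} found that with exponential processing times the steady-state probability of delay (s.s.p.d.) then tends to a limit $p_B\in(0,1)$. The function $B\mapsto p_B$ tells a system designer what quality of service a given amount of spare capacity will buy. It is known explicitly for exponential processing times, possibly with an atom at zero \cite{HW,W05}, and for deterministic ones \cite{JMM}.

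For general processing times no formula is available. Reed \cite{Reed} described the transient limit by a nonlinear convolution equation, see also \cite{PR}. Gamarnik and Goldberg \cite{GG} proved tightness of the scaled steady-state queue lengths. Convergence in steady state was proved by Gamarnik and Mom\v{c}ilovi\'c \cite{GM} for lattice distributions of finite support, and by Aghajani and Ramanan \cite{AR} for smooth distributions with $3+\epsilon$ moments. These limits are implicit. Whitt \cite{W04} proposed, as a heuristic, to evaluate the formula of Halfin and Whitt at $Bz^{-1/2}$. Here the asymptotic peakedness $z$ is the limiting variance-to-mean ratio of the corresponding infinite-server queue \cite{Bor}.

Let $H_B(x)$ be the limiting probability that more than $xn^{1/2}$ servers are idle. Goldberg \cite{G} observed three scalings in the solvable cases, and asked how far they extend.

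\begin{question}[\cite{G}]\label{q}
For general distributions, are there $\epsilon_1,\epsilon_2,\epsilon_3\in(0,\infty)$ with
\[
\lim_{B\to\infty}B^{-2}\log p_B=-\epsilon_1,\qquad
\lim_{B\to0}B^{-1}(1-p_B)=\epsilon_2,\qquad
\lim_{x\to\infty}x^{-2}\log H_B(x)=-\epsilon_3\ ?
\]
\end{question}

He proved one inequality in each case, assuming $2+\epsilon$ moments and some regularity. With $c_A,c_S$ the coefficients of variation of the inter-arrival and processing times, and with upper or lower limits as appropriate, his bounds read
\begin{equation}\label{old}
\epsilon_1\ge\frac1{16(2c_S^2+c_A^2+1)},\qquad \epsilon_2\ge\exp(-10^{27}\delta_{A,S}),\qquad \epsilon_3\le\frac{2(1+c_S^2)}{c_A^2}.
\end{equation}
The quantity $\delta_{A,S}$ is finite only if $c_A,c_S>0$ and the processing time has a third moment. He left open the reverse inequality as $B\to0$, whether $\epsilon_1=\epsilon_3$, and whether these quantities have any insensitivity to the distributions.

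Since then, Li and Goldberg \cite{LG} have bounded the s.s.p.d.\ for every $n$. Their general bounds decay in $n(1-\rho)^2$ at a rate governed by the available moments, and they obtain further bounds by drift arguments. Hong and Wang \cite{HoW} obtained a Gaussian bound with an unspecified exponent for hyper-exponential processing times in lighter traffic. Hong \cite{Hong} and Goldberg and Li \cite{GL} study the queue length, the latter with heavy tails. To our knowledge, these works do not determine the order of $1-p_B$.

\subsection{Our contribution.}

We show that, up to constant factors, the probabilities of delay and of no delay see the processing time distribution only through $z$. The main case is $B\to0$. We prove that $1-p_B$ has exact order $B$, with constants depending only on $c_A$ whenever $c_A>0$. For Poisson arrivals the constants are therefore absolute, and they cover processing times of infinite variance. We obtain an equally uniform estimate for the whole tail $H_B$. We also answer Question~\ref{q} affirmatively for every processing time distribution with finite mean, with $\epsilon_1=\epsilon_3=(2z)^{-1}$.

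We work with the stationary form of Reed's equation, in place of the bounding systems of \cite{GG,G}. By Little's law the mean scaled number of idle servers is exactly $B$. Together with the infinite-server comparison, this already gives the bounds for large $B$. For small $B$ one must show that the scaled number of idle servers, when positive, is of order one. To do so we weight the probability measure by that number. An energy inequality shows that the queue is short near a typical idle time. We deduce that the noise preceding such a time is not unusually favorable on any time scale. If it were, a change of measure would produce so many nearly empty times that Little's law would fail.

\subsection{Outline of paper.}

Section~\ref{smain} states the results, and Section~\ref{smodel} introduces the limiting model. Section~\ref{slarge} proves the Gaussian bounds for the s.s.p.d. Section~\ref{sidle} contains the main estimate. We apply it to the number of idle servers in Section~\ref{stail}, and to the limit $B\to0$ in Section~\ref{ssmall}. Section~\ref{scomp} makes comparisons with known formulas, and Section~\ref{sconc} lists open questions. Two technical proofs are deferred to the appendix, Section~\ref{sapp}.

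\section{Main results.}\label{smain}

Let $A$ and $S$ be strictly positive random variables. Our only assumptions, in force throughout, are that
\[
\E[A]=\E[S]=\mu^{-1}<\infty,\qquad \E[A^2]<\infty,\qquad A\text{ and }S\text{ are not both deterministic.}
\]
Let $F$ be the distribution function of $S$, let $\Fb=1-F$, and put
\[
z=1+(c_A^2-1)\,\mu\int_0^\infty \Fb(u)^2du=\mu\int_0^\infty\big(F(u)+c_A^2\Fb(u)\big)\Fb(u)\,du .
\]
Then $z>0$, and $z$ lies between $1$ and $c_A^2$.

Let $\lambda_{n,B}=n-Bn^{1/2}$. Consider the FCFS $GI/GI/n$ queue with inter-arrival times distributed as $A/\lambda_{n,B}$ and processing times distributed as $S$. We use its stationary version, obtained from an equilibrium arrival process by starting empty in the remote past \cite{KW,BB}. Let $Q^n_B(\infty)$ be the number in system at time $0$. Under the assumptions of \cite{G} this is the steady state considered there. For $x\ge0$ set
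\[
p_B=\lim_{n\to\infty}\pr\big(Q^n_B(\infty)\ge n\big),\qquad H_B(x)=\lim_{n\to\infty}\pr\big(Q^n_B(\infty)<n-xn^{1/2}\big).
\]
These limits exist by Proposition~\ref{plimit} below, and $H_B(0)=1-p_B$. We write $\phi,\Phi$ for the standard normal density and distribution function, and $\Phi^c=1-\Phi$.

Our first result determines $p_B$ up to an absolute factor.

\begin{theorem}\label{t1}
For all $B>0$,
\[
\Phi^c(Bz^{-1/2})\le p_B\le e\,\Phi^c(Bz^{-1/2}).
\]
The factor $e$ cannot be replaced by one below $2$: for Poisson arrivals and each $B>0$, the supremum of $p_B$ over finitely supported processing time distributions is at least $2\Phi^c(B)$.
\end{theorem}

In particular $\epsilon_1=(2z)^{-1}$. The upper bound says nothing when $B$ is small, and our central result treats that range.

\begin{theorem}\label{t2}
\begin{enumerate}[(i)]
\item There is $C<\infty$ such that for all $B>0$,
\[
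C^{-1}\min(B,1)\le 1-p_B\le C\min(B,1).
\]
If $c_A>0$, then $C$ depends only on $c_A$.
\item The limit $\epsilon_2=\lim_{B\to0}B^{-1}(1-p_B)$ exists and lies in $[C^{-1},C]$.
\item If $c_S<\infty$, then $\epsilon_2\ge\big(c_A^2+\frac32c_S^2+\frac12\big)^{-1/2}$.
\end{enumerate}
\end{theorem}

Thus the probability of immediate service cannot be made much smaller than $B$ by making processing times more variable. Part (iii) replaces the middle constant in \eqref{old} by a simple explicit one. Our last result extends part (i) to the whole distribution of the number of idle servers.

\begin{theorem}\label{t3}
There is $C<\infty$ such that for all $B\in(0,1]$ and $x\ge0$,
\[
B\exp\Big(-\frac{x^2}{2z}-C(1+x)\Big)\le H_B(x)\le B\exp\Big(-\frac{x^2}{2z}+C(1+x)\Big).
\]
If $c_A>0$, then $C$ depends only on $c_A$. Moreover, $\lim_{x\to\infty}x^{-2}\log H_B(x)=-(2z)^{-1}$ for every $B>0$.
\end{theorem}

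\section{The limiting model.}\label{smodel}

In this section we define a stationary process which describes the queue in the limit, and record its basic properties.

\subsection{Definitions and notation.}

Let $T_0=0,T_1,T_2,\dots$ be an auxiliary random walk with steps distributed as $S$, independent of everything else. The symbols $\Pw,\Ew$ refer to this walk alone. Let $U=\sum_{j\ge0}\Pw(T_j\in\cdot)$ and $U(t)=U([0,t])$. Any interval of length $t$ has $U$-measure at most $U(t)$. By Wald's identity and Lorden's inequality \cite{Lorden},
\begin{equation}\label{lorden}
\mu t\le U(t)\le\mu t+\mu^2\E[S^2].
\end{equation}
Let $Pf(t)=\int f(t-s)F(ds)$. The operator $P$ is a contraction on stationary processes in $L^2$. Define
\[
r_e(t)=\mu\int_{|t|}^\infty\Fb(u)\,du,\qquad r(t)=\mu\int_0^\infty\big(F(u)+c_A^2\Fb(u)\big)\Fb(u+|t|)\,du .
\]
The function $r$ is continuous and decreases in $|t|$ from $r(0)=z$ to $0$. It lies between $r_e$ and $c_A^2r_e$. For $t>0$ let
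\[
R(t)=\int_0^tr,\qquad R_e(t)=\int_0^tr_e,\qquad v(t)=R(t)/t,\qquad D(t)=t\sqrt{v(t)},
\]
and let $D(0)=0$. Then $v\ge r$, and $v$ is continuous and nonincreasing with limit $0$. Also $D(t)/t$ is nonincreasing and $D(t)/\sqrt t$ is nondecreasing, so $D$ is increasing and subadditive.

Fix $a\ge\max(1,c_A^2)$ such that
\begin{equation}\label{adef}
R_e(t)\le aR(t)\quad\text{for all }t>0 .
\end{equation}
If $c_A>0$ we take $a=\max(c_A^2,c_A^{-2})$. If $c_A=0$ such an $a$ still exists, since $R/R_e\to z>0$ at $0$ and $R_e-R\le\mu^{-1}$. In either case $r\le ar_e$ and $a^{-1}\le z\le a$. \emph{From now on, $C,C_1,C_2$ denote finite constants depending only on $a$}, and $C$ may change from line to line.

Let $\mathbb W$ be Gaussian white noise on $\reals\times(0,\infty)$ with intensity $\mu\,du\,F(dy)$. Put
\[
G(t)=\mathbb W(g_t),\qquad g_t(u,y)=\one\{u\le t\}\big(\one\{y>t-u\}+(c_A-1)\Fb(t-u)\big).
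\]
For $s\le t$,
\begin{equation}\label{kernel}
\int g_s(u,y)g_t(u,y)F(dy)=\one\{u\le s\}\big(F(s-u)+c_A^2\Fb(s-u)\big)\Fb(t-u).
\end{equation}
Hence $G$ is a centered stationary Gaussian process with covariance $r$, the familiar limit of the infinite-server queue. Since $r(0)-r(t)\le a\mu|t|$, we may take it continuous. As $R$ is concave and increasing,
\begin{equation}\label{varint}
D(t)^2\le\Var\int_0^tG=2\int_0^tR\le2D(t)^2 .
\end{equation}
Let $h=B-G$.

For a Borel function $f:\reals\to\reals$ and $\beta\in(0,1]$, let $X_\beta[f]$ be the increasing limit of
\[
X^{(1)}=-f,\qquad X^{(m+1)}=-f+\beta P\big((X^{(m)})^+\big).
\]
It takes values in $(-\infty,\infty]$. Write $L_\beta[f]$ and $I_\beta[f]$ for its positive and negative parts. Then
\begin{equation}\label{eq}
X_\beta[f]=-f+\beta PL_\beta[f].
\end{equation}
We omit $\beta$ when $\beta=1$, and omit $[f]$ when $f=h$. Thus $X=G-B+PX^+$, which is the stationary form of the equation of \cite{Reed}. The processes $L$ and $I$ represent the scaled numbers of waiting jobs and idle servers.

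By induction, $X_\beta[f](t)$ is convex and nonincreasing in $f$, and depends only on the restriction of $f$ to $(-\infty,t]$. It increases to $X[f](t)$ as $\beta\uparrow1$. Consequently $I[f](t)$ is nondecreasing and log-concave in $f$. Also $I_\beta[f]\le f^+$.

Equation \eqref{eq} is the Bellman equation of a stopping problem; compare the representation as a supremum in \cite{MM}. For a Borel set $\mathcal C$ let
\[
\tau=\min\{j\ge1:-T_j\notin\mathcal C\},\qquad \nu=\sum_{j\ge0}\beta^j\,\Pw(T_j\in\cdot\,,\ j<\tau).
\]
Let $f$ be $h$ plus a bounded function. Iterating \eqref{eq} and using $x^+\ge\max(x,0)$ gives
\[
X_\beta[f](0)\ge-\Ew\sum_{j<\tau\wedge m}\beta^jf(-T_j)+\beta^m\Ew\big[L_\beta[f](-T_m);\tau\ge m\big],
\]
with equality if $\mathcal C=\{X_\beta[f]>0\}$. For $\beta<1$ we have $\|X_\beta(0)\|_2\le\|h(0)\|_2/(1-\beta)$, so the last term tends to zero a.s. Thus, if $\beta<1$ or $\mathcal C$ is bounded, a.s.
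\begin{equation}\label{stop}
X_\beta[f](0)\ge-\int f(-s)\,\nu(ds),\qquad\text{with equality if $\beta<1$ and $\mathcal C=\{X_\beta[f]>0\}$.}
\end{equation}

\subsection{Conservation laws.}

Let $\xi=-G(0)$. We may write $h=h'+\xi r/z$ with $h'$ independent of $\xi$. Since $r\ge0$, \eqref{eq} shows that
\begin{equation}\label{slope}
X_\beta[f+xr/z](0)\le X_\beta[f](0)-x\qquad(x\ge0).
\end{equation}
In particular, the law of $X_\beta(0)$ has no atoms in $\reals$. The next lemma is Little's law for the limiting model.

\begin{lemma}\label{little}
For all $B>0$, $\E[I(0)]=B$.
\end{lemma}

\begin{proof}
Allow $B$ to be any real number. For $\beta<1$, \eqref{eq} gives $\E[I_\beta(0)]-B=(1-\beta)\E[L_\beta(0)]$, which is nonnegative and nonincreasing in $B$. Letting $\beta\uparrow1$, the same is true of $\E[I(0)]-B$.

For every $t$, the variance of $m^{-1}\sum_{j<m}P^jG(0)$ is at most $r(t)+zU(2t)/m$. It therefore tends to $0$ as $m\to\infty$. As $X(0)\ge\sum_{j<m}P^jG(0)-mB$, we get $I(0)=0$ a.s.\ when $B<0$. Hence $0\le\E[I(0)]-B\le|B'|$ whenever $B'<0<B$.
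\end{proof}

We also need conservation over a finite window. For $\ell>0$ define the work carried from the past into $[0,\ell]$ by
\[
J_\ell[f]=\int_0^\infty L[f](-s)\,\pr(s<S\le s+\ell)\,ds .
\]
Let $I^0[f]=I[f\one_{[0,\infty)}]$ be the idleness of a system started afresh at time $0$. Note that $J_\ell[f\one_{[0,\infty)}]=0$.

\begin{lemma}\label{window}
Let $f,f'$ be locally integrable, let $J_\ell[f]<\infty$, and let $k\ge0$. Then
\begin{enumerate}[(i)]
\item $\int_0^\ell I[f]=\int_0^\ell f-J_\ell[f]+\int_0^\ell L[f](u)\Fb(\ell-u)\,du$;
\item $\int_0^\ell|I[f]-I^0[f']|\le\int_0^\ell|f-f'|+J_\ell[f]$;
\item $J_\ell[f-k]\le J_\ell[f]+\int_{-\infty}^0k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(t)=\int_{(t,\infty)}L[f](t-s)F(ds)$, so that $\int_0^\ell w=J_\ell[f]$. Induction on the iterates gives $L[f](t)\le\int_{[0,t]}(|f|+w)(t-s)U(ds)$ for $t\geq0$. Hence $L[f]$ is integrable on $[0,\ell]$. Integrating \eqref{eq} over $[0,\ell]$ gives (i).

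Let $L',I'$ correspond to $f'\one_{[0,\infty)}$. Almost everywhere on $[0,\ell]$, \eqref{eq} gives
\[
|L[f]-L'|+|I[f]-I'|\le|f-f'|+P|L[f]-L'|.
\]
The last term has integral at most $J_\ell[f]+\int_0^\ell|L[f]-L'|$, which proves (ii).

For (iii), induction gives $L[f-k]\le L[f]+\sum_{j\ge0}P^jk$. Moreover
\[
\int_0^\infty\Fb(s)\sum_jP^jk(-s)\,ds=\Ew\sum_j\int_{T_j}^{T_{j+1}}k(-s)\,ds=\int_{-\infty}^0k. \qedhere
\]
\end{proof}

\subsection{Connection with the queue.}

The following statement is used only as a tool; see \cite{GM,AR} for steady-state convergence theorems. We prove it in the appendix, so as not to import further hypotheses.

\begin{proposition}\label{plimit}
For $B>0$ and $x\ge0$, both $\pr(Q^n_B(\infty)<n-xn^{1/2})$ and $\pr(Q^n_B(\infty)\le n-xn^{1/2})$ converge to $\pr(I(0)>x)$. Thus $H_B(x)=\pr(I(0)>x)$ and $p_B=\pr(I(0)=0)$.
\end{proposition}

\section{Proof of Gaussian bounds for the s.s.p.d.}\label{slarge}

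The upper bound combines Lemma~\ref{little} with the argument behind the Hardy-Littlewood bound for maximal functions, see \cite{BD}. Using a first-moment identity to bound the s.s.p.d.\ is also in the spirit of the drift arguments in \cite{LG}.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $b=Bz^{-1/2}$. Since $I\le h^+$, we have $p_B\ge\pr(h(0)\le0)=\Phi^c(b)$. By Lemma~\ref{little} we have $p_B<1$, so $p_B=\Phi^c(y)$ for some real $y$. Among events of probability $p_B$, the integral of $G(0)$ is largest on $\{G(0)>y\sqrt z\}$. Therefore
\[
B\le\E[h(0);I(0)>0]=B(1-p_B)+\E[G(0);I(0)=0]\le B(1-p_B)+\sqrt z\,\phi(y).
\]
This says that $b\le\E[N\mid N>y]$ for a standard normal $N$. As $\log\Phi^c$ is concave and decreasing, Jensen's inequality gives
\[
\log\Phi^c(b)\ge\E[\log\Phi^c(N)\mid N>y]=\log p_B-1 .
\]

For the last assertion, fix an integer $K$ and let $M>1$. Let $\pr(S=M^j)$ be proportional to $M^{-j}$ for $1\le j\le K$, and let $A$ be exponential with the same mean. Then $\mu\ge(KM)^{-1}$ and $r(t)=K^{-1}\sum_j(1-|t|M^{-j})^+$. So $G$ is distributed as a sum of independent stationary processes $G_j$ whose covariances are these $K$ terms. For $0\le i<K$ let $t_i=M^{i+1/2}$ and
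\[
Y_{ij}=U(t_i)^{-1}\int_{[0,t_i]}G_j(-s)\,U(ds).
\]
By \eqref{stop} with $\mathcal C=[-t_i,0]$, we have $I(0)=0$ whenever $\sum_jY_{ij}>B$ for some $i$.

If $j>i$, then $\E(Y_{ij}-G_j(0))^2\le2M^{-1/2}$. If $j\le i$, then
\[
\E Y_{ij}^2\le\frac{U(2M^j)}{U(t_i)}\le\frac{3M^{j-1}}{\mu t_i}\le3KM^{-1/2},
\]
because every step of the walk is at least $M$. As $M\to\infty$, the vector $(\sum_jY_{ij})_i$ thus converges in law to $(\mathcal B(1-i/K))_i$, where $\mathcal B$ is a standard Brownian motion. Letting $K\to\infty$, the supremum of $p_B$ is at least $\pr(\sup_{[0,1]}\mathcal B>B)=2\Phi^c(B)$.
\end{proof}

\section{The system as seen by an idle server.}\label{sidle}

By Lemma~\ref{little}, $d\pr_u=B^{-1}I(u)\,d\pr$ is a probability measure for each $u\in\reals$. We write $\E_u$ and $\Var_u$ for the corresponding mean and variance. In this section we bound the bias of the noise under $\pr_0$, uniformly in $B$ and in the time scale.

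\subsection{Gaussian preliminaries.}

Let $\mathcal H$ be the space of Gaussian variables $\mathbb W(g)$. For $\eta\in\mathcal H$ put $k_\eta(t)=\Cov(h(t),\eta)$. Like $r$, this function is bounded and continuous and vanishes at infinity. The Cameron-Martin formula states that for $\Psi\ge0$,
\begin{equation}\label{cm}
\E\Psi(h+k_\eta)=\E\big[\Psi(h)e^{\eta-\Var\eta/2}\big],\qquad
\E\Psi(h)=\E\big[\Psi(h+k_\eta)e^{-\eta-\Var\eta/2}\big].
\end{equation}
Call a functional of $\mathbb W$ \emph{$K$-Lipschitz} if, for each $\eta\in\mathcal H$, the shift of $\mathbb W$ associated with $\eta$ changes it by at most $K\sqrt{\Var\eta}$. Every $\eta\in\mathcal H$ is itself $\sqrt{\Var\eta}$-Lipschitz.

Integrating some of the variables of a log-concave function against a Gaussian measure preserves log-concavity \cite{Pre,Borell}. Hence the conditional expectation of $I(u)$ given finitely many elements of $\mathcal H$ is a log-concave function of them. The Brascamp-Lieb inequality \cite{BL} says that a probability measure with a log-concave density relative to the standard Gaussian measure satisfies $\Var Y\le\E|\nabla Y|^2$. Applying this in finite dimensions and using martingale convergence, we get
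\begin{equation}\label{bl}
\Var_uY\le K^2\qquad\text{for every $K$-Lipschitz }Y.
\end{equation}
Likewise $y\mapsto\E I[h+yk_\eta](0)=Be^{-y^2\Var\eta/2}\,\E_0e^{y\eta}$ is log-concave. Comparing its logarithm with the tangent at $0$ gives
\begin{equation}\label{mgf}
\E_0e^\eta\le\exp\big(\E_0\eta+\tfrac12\Var\eta\big).
\end{equation}

\subsection{The queue length near an idle time.}

For $\beta<1$ let $Z_\beta=\sum_{j\ge0}\beta^jP^jG$ and $V_\beta(t)=\E(Z_\beta(t)-Z_\beta(0))^2$. The following estimate from renewal theory is proved in the appendix.

\begin{lemma}\label{varlem}
For $\beta<1$ and $0\le t\le s$, we have $V_\beta(t)\,\E[S\wedge s]\le C\mu\,tR(s)$.
\end{lemma}

We now show that under $\pr_0$ a single measure governs both the bias of the noise and the queue length.

\begin{lemma}\label{theta}
For each $B>0$ there is a measure $\theta$ on $[0,\infty)$, of total mass at most $B^{-1}$, with the following properties.
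\begin{enumerate}[(i)]
\item $\E_u\eta=\int k_\eta(u-s)\,\theta(ds)$ for all $\eta\in\mathcal H$ and $u\in\reals$.
\item $\theta\le B^{-1}(1-p_B)\,U$.
\item $\E_0[L(s)+L(-s)]\le C\mu R(s)\,\theta([0,s])$ for all $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\beta<1$, and let $\tau,\nu$ correspond to $\mathcal C=\{X_\beta>0\}$. Define $\theta_\beta=B^{-1}\E[\nu;X_\beta(0)<0]$. Shifting time by $T_j$ and reversing the first $j$ steps of the walk,
\[
\pr\big(X_\beta(0)<0,\ X_\beta(-T_i)>0\text{ for }1\le i\le j\big)=\pr\big(X_\beta(T_j)<0,\ X_\beta(T_i)>0\text{ for }0\le i<j\big).
\]
The events on the right are disjoint in $j$. So $\theta_\beta$ has mass at most $B^{-1}$.

For $\eta\in\mathcal H$, the function $y\mapsto X_\beta[h+yk_\eta](0)$ is convex and Lipschitz. By Fubini's theorem it is a.s.\ differentiable at $0$. By \eqref{stop} its derivative there is $-\int k_\eta(-s)\nu(ds)$. Since $X_\beta(0)\ne0$ a.s., Gaussian integration by parts gives
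\begin{equation}\label{ibp}
\E[\eta I_\beta(0)]=\E\Big[\int k_\eta(-s)\,\nu(ds);\,X_\beta(0)<0\Big]=B\int k_\eta(-s)\,\theta_\beta(ds).
\end{equation}
Let $\theta$ be a vague limit of $\theta_\beta$ along a sequence $\beta\uparrow1$. Then (i) follows from \eqref{ibp}, dominated convergence and stationarity. Part (ii) follows from $\nu\le U$ and $\lim_\beta\pr(X_\beta(0)<0)\le\pr(X(0)\le0)=1-p_B$.

For (iii), write $\Delta f(t)=f(t+s)-f(t)$ and $Y=L_\beta-Z_\beta$. By \eqref{eq}, $(1-\beta P)Y=I_\beta-B$. As $P$ is a contraction, we obtain the energy inequality
\[
\E[\Delta I_\beta(0)\,\Delta Y(0)]=\E\big[\Delta Y(0)\cdot(1-\beta P)\Delta Y(0)\big]\ge0 .
\]
Since $I_\beta L_\beta=0$, stationarity then gives
\begin{equation}\label{energy}
\E\big[I_\beta(0)(L_\beta(s)+L_\beta(-s))\big]=-\E[\Delta I_\beta(0)\Delta L_\beta(0)]\le-\E[\Delta I_\beta(0)\Delta Z_\beta(0)]=\E[\eta I_\beta(0)],
\end{equation}
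where $\eta=Z_\beta(s)+Z_\beta(-s)-2Z_\beta(0)$.

Let $c(t)=\Cov(Z_\beta(t),\eta)$, and let $\varrho$ be the spectral measure of $Z_\beta$. Then $c(0)=-V_\beta(s)$ and
\[
c(t)-c(0)=\int(1-\cos\omega t)(2-2\cos\omega s)\,\varrho(d\omega)\le2V_\beta(s\wedge|t|).
\]
Because $k_\eta=-(1-\beta P)c$, its integral against $\nu$ telescopes. With the convention $\beta^\infty=0$,
\[
\int k_\eta(-y)\,\nu(dy)=\Ew[\beta^\tau c(-T_\tau)]-c(0)\le2\Ew[\beta^\tau V_\beta(s\wedge T_\tau)]+(1-\beta)V_\beta(s)\,\nu([0,\infty)).
\]
Furthermore,
\[
\Ew[\beta^\tau(s\wedge T_\tau)]\le\Ew\sum_{j<\tau}\beta^j\one\{T_j\le s\}\big((T_{j+1}-T_j)\wedge s\big)=\E[S\wedge s]\,\nu([0,s]).
\]
By Lemma~\ref{varlem} and \eqref{ibp}, the right side of \eqref{energy} is therefore at most
\[
CB\mu R(s)\,\theta_\beta([0,s])+(1-\beta)V_\beta(s).
\]
The last term vanishes as $\beta\uparrow1$, again by Lemma~\ref{varlem}. Along our sequence $\limsup\theta_\beta([0,s])\le\theta([0,s])$. Fatou's lemma completes the proof.
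\end{proof}

We measure the bias of the noise by
\[
\Lambda=\sup_{t>0}\ \theta([0,t])\sqrt{v(t)} .
\]
This is finite, since it is at most $\sqrt z/B$. Lemma~\ref{theta}(iii) gives
\begin{equation}\label{qbound}
\E_0L(s)\le C\mu\Lambda D(|s|)\qquad(s\in\reals).
\end{equation}

\begin{lemma}\label{conseq}
For all $t,\ell>0$ and $u\le0$:
\begin{enumerate}[(i)]
\item $\E_uJ_\ell\le C\Lambda\big(D(|u|)+D(\ell)\sqrt{v(\ell)}\big)$;
\item $0\le\E_0\xi\le2\Lambda\sqrt z$, and $\int_0^t|\E_0G(s)|\,ds\le2\Lambda D(t)$;
\item $\E_0\int_{-t}^tI\le2Bt+C\Lambda D(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{qbound}, $\E_uL(-s)\le C\mu\Lambda(D(|u|)+D(s))$ for $s\ge0$. Hence
\[
\E_uJ_\ell\le C\Lambda\big(D(|u|)+\mu\E[(S\wedge\ell)D(S)]\big).
\]
The monotonicity of $D(t)/t$ and of $D(t)/\sqrt t$ gives $(S\wedge\ell)D(S)\le D(\ell)S\sqrt{(S\wedge\ell)/\ell}$. By the Cauchy-Schwarz inequality,
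\[
\mu\E\big[S\sqrt{(S\wedge\ell)/\ell}\,\big]\le\big(\mu\E[S(S\wedge\ell)]/\ell\big)^{1/2}\le\big(2R_e(\ell)/\ell\big)^{1/2}\le\sqrt{2a\,v(\ell)}.
\]
Here we used $R_e(\ell)=\mu\E\int_0^\ell(S-s)^+ds$ and \eqref{adef}.

(ii) Since $v\ge r$, we have $\theta(\{r>x\})\le\Lambda x^{-1/2}$. Integrating in $x$ gives $\int(r\wedge w)\,d\theta\le2\Lambda\sqrt w$ for every $w>0$. By Lemma~\ref{theta}(i), $-\E_0G(s)=\int r(s+y)\theta(dy)\ge0$. Taking $w=z$ gives the first claim. For the second, take $w=v(t)$ and use $\int_0^tr(s+y)\,ds\le t\,(r(y)\wedge v(t))$.

(iii) The function $s\mapsto\E[I(0)I(s)]$ is even, so the left side equals $2\E_0\int_0^tI$. By (i), $J_t$ is $\pr_0$-a.s.\ finite. Now apply Lemma~\ref{window}(i), part (ii), \eqref{qbound}, and $\int_0^\infty\Fb=\mu^{-1}$.
\end{proof}

\subsection{The main estimate.}

\begin{proposition}\label{key}
For all $B>0$, $\Lambda\le C$.
\end{proposition}

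\begin{proof}
We may assume that $\Lambda\ge60$. Choose $t$ with $\theta([0,t])\sqrt{v(t)}\ge\Lambda/2$. As $\theta$ has mass at most $B^{-1}$, this forces $Bt\le D(t)$. Let $\epsilon\in(0,(3a)^{-1}]$ be a constant to be fixed later, and choose $\ell$ with $v(\ell)=\epsilon^2v(t)$. Since $R$ is nondecreasing,
\[
\ell\ge t/\epsilon^2\ge4t,\qquad D(t)\le\epsilon D(\ell).
\]
We will bound the probability that $J_\ell$ is small from below and from above.

\emph{Step 1: a direction in which the noise is biased.} Let $G^\flat$ be the part of $G$ generated by the white noise on $(-\ell,\infty)\times(0,\infty)$. Put
\[
\eta=-D(t)^{-1}\int_{-2t}^0G^\flat,\qquad k=k_\eta .
\]
By \eqref{kernel}, $\Cov(G(s'),G^\flat(s))=\Cov(G^\flat(s'),G^\flat(s))$ lies in $[0,r(s-s')]$ and vanishes if $s'\le-\ell$. For $s,s'\in[-2t,0]$ it differs from $r(s-s')$ by at most
\[
a\,r_e(\ell/2)\le2aR_e(\ell)/\ell\le2a^2\epsilon^2v(t)\le v(t)/4 .
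\]
For such $s'$ we also have $\int_{-2t}^0r(s-s')ds\ge R(t)$. Using \eqref{varint}, we conclude that $k\ge0$ and
\begin{equation}\label{kprops}
\Var\eta\le8,\qquad k\ge\tfrac12\sqrt{v(t)}\ \text{ on }[-2t,0],\qquad\int_{-\infty}^0k\le\frac{4tR(\ell)}{D(t)}=4\epsilon D(\ell).
\end{equation}

\emph{Step 2: the lower bound.} Let $u\in[-t,0]$. By Lemma~\ref{theta}(i) and \eqref{kprops}, $\E_u\eta\ge\Lambda/4$. By \eqref{bl} and Chebyshev's inequality, $\pr_u(\eta<\Lambda/8)\le512\Lambda^{-2}\le\frac16$. By Lemma~\ref{conseq}(i),(iii) and Markov's inequality, there is a constant $C_1$, independent of $\epsilon$, for which the event
\[
\mathcal E=\Big\{\eta\ge\Lambda/8,\quad J_\ell\le C_1\epsilon\Lambda D(\ell),\quad\int_{-t}^0I\le C_1\Lambda D(t)\Big\}
\]
satisfies $\pr_u(\mathcal E)\ge\frac12$. Integrating over $u\in[-t,0]$,
\[
\frac{Bt}2\le\E\Big[\int_{-t}^0I;\ \mathcal E\Big]\le C_1\Lambda D(t)\,\pr(\mathcal E).
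\]
Let $y=\Lambda/64$. On $\mathcal E$ we have $y\eta-y^2\Var\eta/2\ge\Lambda^2/1024$. So \eqref{cm} gives
\[
\pr\big(J_\ell[h+yk]\le C_1\epsilon\Lambda D(\ell)\big)\ge e^{\Lambda^2/1024}\,\pr(\mathcal E).
\]
By Lemma~\ref{window}(iii) and \eqref{kprops}, $J_\ell[h]\le J_\ell[h+yk]+\epsilon\Lambda D(\ell)$. With $w=(C_1+1)\epsilon\Lambda$, we obtain
\begin{equation}\label{lower}
\pr\big(J_\ell\le wD(\ell)\big)\ge\frac{B\,e^{\Lambda^2/1024}}{2C_1\Lambda\sqrt{v(t)}} .
\end{equation}

\emph{Step 3: the upper bound.} Let $\chi=-\int_0^\ell G$. Then $h$ is the sum of $\chi k_\chi/\Var\chi$ and a process independent of $\chi$, and $k_\chi\ge0$. As $J_\ell[f]$ is nonincreasing in $f$, the conditional probability $\pr(J_\ell\le wD(\ell)\mid\chi)$ is nondecreasing in $\chi$. The events $\{J_\ell\le wD(\ell)\}$ and $\{\chi\ge(w+1)D(\ell)\}$ are therefore positively correlated. On their intersection $\int_0^\ell I\ge D(\ell)$, by Lemma~\ref{window}(i). Lemma~\ref{little} and \eqref{varint} now give
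\begin{equation}\label{upper}
B\ell\ge D(\ell)\,\Phi^c(w+1)\,\pr\big(J_\ell\le wD(\ell)\big).
\end{equation}

Since $D(\ell)/\ell=\epsilon\sqrt{v(t)}$, both $B$ and $v(t)$ cancel when we combine \eqref{lower} and \eqref{upper}. What remains is
\[
e^{\Lambda^2/1024}\,\Phi^c\big((C_1+1)\epsilon\Lambda+1\big)\le2C_1\Lambda/\epsilon .
\]
Take $\epsilon^{-1}=\max(3a,100(C_1+1))$. The left side is then at least $e^{\Lambda^2/1024}\Phi^c(\Lambda/100+1)$, which grows faster than linearly in $\Lambda$. This bounds $\Lambda$ in terms of $a$ alone.
\end{proof}

\section{Proof of bounds for the number of idle servers.}\label{stail}

Given $h'$, the variable $I(0)$ is a nondecreasing function of $\xi$. By \eqref{slope} it has slope at least $1$ where it is positive. Integration by parts in $\xi$ therefore gives
\begin{equation}\label{dens}
z\,\pr(0<I(0)<\epsilon)\le\E\big[\xi\,(I(0)\wedge\epsilon)\big],\qquad0<\epsilon\le\infty .
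\end{equation}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemma~\ref{conseq}(ii) and Proposition~\ref{key}, $0\le\E_0\xi\le C$. Taking $\epsilon=\infty$ in \eqref{dens}, we get
\begin{equation}\label{linear}
1-p_B\le CB\qquad\text{for all }B>0 .
\end{equation}
Let $B\le1$. The upper bound for $x\le1$ follows from \eqref{linear}. For $x>1$, use $I(0)\le\xi+1$ and \eqref{mgf}:
\[
H_B(x)\le B\,\pr_0(\xi>x-1)\le Be^{-x(x-1)/z}\,\E_0e^{x\xi/z}\le B\exp\Big(-\frac{x^2}{2z}+Cx\Big).
\]

For the lower bound, note that $h(0)$ is $\pr_0$-a.s.\ positive and $\E_0h(0)\le C$. So there is $K$, depending only on $a$, with $\pr_0(h(0)\le K)\ge\frac12$. Since $I(0)\le h(0)^+$,
\[
\pr\big(I(0)>0,\ h(0)\le K\big)\ge\frac B{2K}.
\]
On this event $\xi\le K$, and $I[h+xr/z](0)>x$ by \eqref{slope}. The second formula in \eqref{cm}, with $\eta=x\xi/z$, gives
\[
H_B(x)\ge\frac B{2K}\exp\Big(-\frac{x^2}{2z}-\frac{Kx}z\Big).
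\]
Finally, for any $B>0$, monotonicity gives $H_{B\wedge1}(x)\le H_B(x)\le\Phi^c((x-B)z^{-1/2})$. This proves the last assertion.
\end{proof}

\section{Proof of results for the s.s.p.d.\ as $B\to0$.}\label{ssmall}

It remains to show that $(1-p_B)/B$ cannot oscillate. We first treat a continuous approximation to it. The idea is that a typical idle time is followed, at each large time scale and with probability bounded below, by a stretch whose statistics do not depend on $B$.

\begin{lemma}\label{conv}
For each $\epsilon\in(0,\infty)$, the limit $\lim_{B\to0}B^{-1}\E[I(0)\wedge\epsilon]$ exists.
\end{lemma}

\begin{proof}
The ratio lies in $[0,1]$. If it does not converge, choose $c,\delta\in(0,1)$ such that its lower limit is below $c-2\delta$ and its upper limit is above $c+2\delta$. Let
\[
\psi_\pm(x)=\pm(x\wedge\epsilon-cx)-\delta x .
\]
These functions vanish at $0$ and have Lipschitz constant at most $2$. For each choice of sign there are arbitrarily small $B$ with
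\begin{equation}\label{positive}
\E\psi_\pm(I(0))\ge\delta B .
\end{equation}
For $t>0$ define
\[
\Xi^\pm_t[f]=\frac1{D(t)}\int_0^t\psi_\pm(I^0[f](s))\,ds,\qquad\eta_t=-\frac1{D(t)}\int_0^tG,\qquad k_t=k_{\eta_t}.
\]
By \eqref{varint} we have $1\le\Var\eta_t\le2$. Also $k_t\ge0$ and $\int_0^tk_t\ge D(t)$. By Lemma~\ref{window}(ii),
\begin{equation}\label{xilip}
|\Xi^\pm_t[f]-\Xi^\pm_t[f']|\le\frac2{D(t)}\int_0^t|f-f'| .
\end{equation}
For a nonnegative step function $w$ of compact support and $\eta\in\mathcal H$, the Cauchy-Schwarz inequality and $r\ge0$ give
\begin{equation}\label{wlip}
\int w|k_\eta|=\Cov\Big(\eta,\int w\,\mathrm{sgn}(k_\eta)\,h\Big)\le\Big(\Var\eta\cdot\Var\int wG\Big)^{1/2}.
\end{equation}
Thus $\Xi^\pm_t[h+k]$ is $\sqrt8$-Lipschitz for any fixed bounded function $k$.

\emph{Step 1: removing the dependence on $B$.} We claim that for $B\le\sqrt{v(t)}$ and any bounded deterministic $k$,
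\begin{equation}\label{means}
\big|\E_0\Xi^\pm_t[h+k]-\E\Xi^\pm_t[k-G]\big|\le C_2 .
\end{equation}
Write $G=G^{\rm old}+G^{\rm new}$ by splitting the white noise at time $0$. As $I(0)$ depends only on the old noise, $G^{\rm new}$ has the same law under $\pr_0$ and $\pr$. By \eqref{kernel} and \eqref{bl}, for $s\ge0$ the variance of $G^{\rm old}(s)$ is at most $ar_e(s)$ under either measure. Its mean is $0$ under $\pr$ and $\E_0G(s)$ under $\pr_0$. Also $\int_0^t\sqrt{ar_e}\le aD(t)$ by \eqref{adef}. By Lemma~\ref{conseq}(ii) and Proposition~\ref{key}, the mean of $\int_0^t|G^{\rm old}|$ is thus at most $CD(t)$ under either measure. Since $Bt\le D(t)$, \eqref{xilip} shows that both terms in \eqref{means} are within $C$ of $\E\Xi^\pm_t[k-G^{\rm new}]$.

\emph{Step 2: one time scale.} Let $y=(C_2+8)/\delta$. We have $\psi_+(x)+\psi_-(x)=-2\delta x$, and $\int_0^tI^0[f]\ge\int_0^tf$ by Lemma~\ref{window}(i). Therefore
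\[
\E\Xi^+_t[yk_t-G]+\E\Xi^-_t[yk_t-G]\le-2\delta y .
\]
So there are a sign and an unbounded set $\mathcal T\subset(0,\infty)$, neither depending on $B$, such that the corresponding term is at most $-\delta y$ for all $t\in\mathcal T$. We fix this sign and drop it from the notation.

Let $t\in\mathcal T$ and $B\le\sqrt{v(t)}$. By \eqref{means}, $\E_0\Xi_t[h+yk_t]\le-8$. By Lemma~\ref{conseq}(ii) and Proposition~\ref{key}, $\E_0\eta_t\le C$. Chebyshev's inequality and \eqref{bl} give
\[
\pr_0\big(\Xi_t[h+yk_t]\le-2,\ \eta_t\le C+3\big)\ge1-\tfrac29-\tfrac29>\tfrac12 .
\]
Apply the second formula in \eqref{cm} to $\Psi(f)=I[f](0)\one\{\Xi_t[f]\le-2\}$ and $\eta=y\eta_t$. Since $I[h+yk_t]\ge I[h]$, we find that
\begin{equation}\label{trial}
\pr_0(\Xi_t[h]\le-2)\ge q:=\tfrac12e^{-y(C+3)-y^2}.
\end{equation}
The number $q>0$ depends on neither $t$ nor $B$.

\emph{Step 3: many time scales.} Fix an integer $m>48/(\delta q^2)$. For $s\le t$ we have $\Cov(\eta_s,\eta_t)\le2\sqrt{v(t)/v(s)}$. By Lemma~\ref{conseq}(i) and Proposition~\ref{key}, $\pr_0(J_t>D(t)/2)\le C\sqrt{v(t)}$ for every $B$. As $v\to0$, we can choose $t_1<\dots<t_m$ in $\mathcal T$ so that, for every $B$,
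\[
\Var\sum_j\eta_{t_j}\le3m,\qquad\sum_j\pr_0\big(J_{t_j}>D(t_j)/2\big)\le\delta/4 .
\]
Now choose $B\le\sqrt{v(t_m)}$ satisfying \eqref{positive} for our sign.

The maximal ergodic theorem for flows \cite[Chapter 3]{Pet} states that $\E[\zeta(0);\sup_t\int_0^t\zeta>0]\ge0$ for any stationary, measurable, integrable process $\zeta$. Apply it to $\zeta=-\psi(I)$, and let $\mathcal A=\{\int_0^t\psi(I)\ge0\text{ for all }t>0\}$. We get
\[
\delta B\le\E\psi(I(0))\le\E[\psi(I(0));\mathcal A]\le2B\,\pr_0(\mathcal A).
\]
On $\mathcal A$, Lemma~\ref{window}(ii) gives $\Xi_{t_j}[h]\ge-2J_{t_j}/D(t_j)$. Hence the variable
\[
Y=\sum_{j=1}^m\min\big(1,(\Xi_{t_j}[h]+1)^-\big)
\]
vanishes with $\pr_0$-probability at least $\delta/4$. By \eqref{trial}, $\E_0Y\ge qm$. Therefore $\Var_0Y\ge\delta q^2m^2/4$. On the other hand, \eqref{xilip} and \eqref{wlip}, with $w=\sum_jD(t_j)^{-1}\one_{[0,t_j]}$, show that $Y$ is $\sqrt{12m}$-Lipschitz. By \eqref{bl}, $\Var_0Y\le12m$. This contradicts the choice of $m$.
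\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) For $B\le1$ this is the case $x=0$ of Theorem~\ref{t3}. For $B>1$ use $1-p_1\le1-p_B\le1$.

(ii) By \eqref{bl}, $\E_0\xi^2\le z+(\E_0\xi)^2\le C$. We have $I(0)\wedge\epsilon\le\sqrt{\epsilon I(0)}$. So \eqref{dens}, the Cauchy-Schwarz inequality and \eqref{linear} give
\[
z\,\pr(0<I(0)<\epsilon)\le\big(\epsilon\,B\,\E_0[\xi^2]\,(1-p_B)\big)^{1/2}\le C\sqrt\epsilon\,B .
\]
Thus $(1-p_B)/B$ is within $C\sqrt\epsilon$ of $\E[I(0)\wedge\epsilon]/(\epsilon B)$, uniformly in $B$. The latter converges by Lemma~\ref{conv}, and $\epsilon$ is arbitrary.

(iii) We have $r(t)=r_e(t)+(c_A^2-1)\mu\int_t^\infty\Fb(u-t)\Fb(u)du$ for $t\ge0$, and $\int_{[0,u]}\Fb(u-t)U(dt)=1$. Let $S_e$ have tail $r_e$. Then $\mu\E S_e=\frac12(1+c_S^2)$, and \eqref{lorden} gives
\[
\int r\,dU=\E U(S_e)+c_A^2-1\le c_A^2+\tfrac32c_S^2+\tfrac12 .
\]
By the Cauchy-Schwarz inequality, $I\le h^+$, and Lemma~\ref{theta}(i),(ii),
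\[
B^2\le(1-p_B)\,\E[I(0)h(0)]\le(1-p_B)\Big(B^2+(1-p_B)\int r\,dU\Big).
\]
Divide by $B^2$ and let $B\to0$ to get $1\le\epsilon_2^2\int r\,dU$.
\end{proof}

\section{Comparison with known formulas and approximations.}\label{scomp}

\subsection{The solvable cases.}

For the $GI/M/n$ queue, $z=(1+c_A^2)/2$, and for the $GI/D/n$ queue, $z=c_A^2$. Our exponent $(2z)^{-1}$ thus reduces to the values $(1+c_A^2)^{-1}$ and $(2c_A^2)^{-1}$ computed in \cite{G} from \cite{W05,JMM}. The corresponding values of $\epsilon_2$ are $\sqrt{\pi/(2z)}$ and $\sqrt{2/z}$. So $\epsilon_2$, unlike the two exponents, is not a function of $z$ alone. In these two cases Theorem~\ref{t2}(iii) gives the lower bounds $(c_A^2+2)^{-1/2}$ and $(c_A^2+\frac12)^{-1/2}$.

\subsection{The peakedness approximation.}

Let $\alpha(b)=(1+b\Phi(b)/\phi(b))^{-1}$, which equals $p_b$ for the $M/M/n$ queue \cite{HW}. Applying Theorems~\ref{t1} and \ref{t2}(i) to that queue and to the given one, we obtain a guarantee for the approximation proposed in \cite{W04}.

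\begin{corollary}
For all $B>0$, we have $e^{-1}\le p_B/\alpha(Bz^{-1/2})\le e$. If $c_A>0$, then $(1-p_B)/(1-\alpha(Bz^{-1/2}))$ lies between two positive constants which depend only on $c_A$.
\end{corollary}

For Poisson arrivals $z=1$. The formula of Halfin and Whitt is then accurate to within absolute factors, for both delay and no delay, whatever the processing time distribution. Here $\epsilon_1=\epsilon_3=\frac12$, whereas \eqref{old} gives $\epsilon_1\ge(32(1+c_S^2))^{-1}$ and $\epsilon_3\le2(1+c_S^2)$.

\section{Conclusion and open questions.}\label{sconc}

All three scalings in Question~\ref{q} hold as soon as the processing time has a finite mean and the inter-arrival time a finite variance. When $c_A>0$, the corresponding two-sided bounds are uniform over processing time distributions.

We have not found the best constants. Theorem~\ref{t1} places the optimal factor in the upper bound in $[2,e]$. The example in Section~\ref{slarge} leads us to conjecture that $p_B\le2\Phi^c(Bz^{-1/2})$ always holds. This would give $\epsilon_2\ge\sqrt{2/(\pi z)}$, and in particular a lower bound which stays uniform when $c_A=0$. We have no formula for $\epsilon_2$.

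Finally, our estimates are uniform in $B$ and $S$ only after the limit $n\to\infty$ has been taken. It would be interesting to know whether the probability of no delay in the $M/GI/n$ queue is comparable to $\min(1,n^{1/2}(1-\rho))$, with absolute constants, for every $n$.

\section{Appendix.}\label{sapp}

We use the following formula for an equilibrium renewal process $N$ with renewal distribution $S$, see \cite{DVJ}:
\begin{equation}\label{renvar}
\Var N(t)=\mu\int_0^t\big(2U(u)-2\mu u-1\big)du .
\end{equation}

\subsection{Proof of Lemma~\ref{varlem}.}

The function $V_\beta$ depends only on $F$ and $r$, so we may replace $G$ by any centered stationary process with covariance $r$. Let $Z(t)=c_A\sqrt\mu\,\mathcal B(t)+N(t)-\mu t$, where $\mathcal B$ is a two-sided Brownian motion and $N$ is an independent two-sided equilibrium renewal process. We check that $(1-P)Z(t)=\int_{(-\infty,t]}\Fb(t-u)\,dZ(u)$ has covariance $r$.

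The Brownian part contributes $c_A^2\mu\int_0^\infty\Fb(u)\Fb(u+|t|)du$. Let $e_i$ be the points of $N$. Exactly one renewal interval contains $t$, so the renewal part equals
\[
-\sum_i\one\{e_i\le t\}\big(\one\{e_{i+1}-e_i>t-e_i\}-\Fb(t-e_i)\big).
\]
The terms with $e_i>-K$, taken in order, are martingale differences. Letting $K\to\infty$, this part has covariance $\mu\int_0^\infty F(u)\Fb(u+|t|)du$, as required.

Now $(1-\beta P)^{-1}(1-P)=1-(1-\beta)P(1-\beta P)^{-1}$ has norm at most $2$ on stationary processes. Applying it to the increments of $Z$ and using \eqref{renvar}, we get for $0<t\le s$
\[
V_\beta(t)\le4\Var Z(t)\le4\mu t\,(c_A^2+2)\sup_{0\le u<s}(U(u)-\mu u),
\]
since the supremum is at least $U(0)=1$.

For $u<s$, the value $U(u)$ is unchanged if $S$ is replaced by $S\wedge s$. Let $S_e$ have tail $r_e$, so that $R_e(s)=\E[S_e\wedge s]$. Lorden's inequality for $S\wedge s$ gives
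\[
\E[S\wedge s]\,(U(u)-\mu u)\le u\,r_e(s)+\frac{\E[(S\wedge s)^2]}{\E[S\wedge s]}=u\,r_e(s)+2\E[S_e\mid S_e\le s]\le3R_e(s).
\]
The lemma follows from \eqref{adef}. \qed

\subsection{Proof of Proposition~\ref{plimit}.}

In the $n$th stationary system, let $\sigma_i$, $w_i$ and $S_i$ be the arrival, waiting and processing times of job $i$. The waiting time $w_i$ is a function of the arrival process and of $(S_j)_{j<i}$. Let $Q_n(t)$ be the number in system, and let $X_n=n^{-1/2}(Q_n-n)$. By Little's law the mean number of busy servers is $\lambda_{n,B}$, so
\begin{equation}\label{littlen}
\E[X_n(0)^-]=B .
\end{equation}
Because of this identity, a one-sided comparison will suffice.

\emph{Step 1: a lower bound.} Let $e_i=\sigma_i+\min(w_i,n^{-1/4})$, and let $A_n(s,t]$ count the arrivals in $(s,t]$. Put $Y_n(u)=n^{-1/2}A_n(u-n^{-1/4},u]$, which tends to infinity in probability. Under FCFS the waiting jobs are the most recent arrivals. Hence
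\[
\#\{i:\sigma_i\le u<e_i\}=n^{1/2}\big(X_n(u)^+\wedge Y_n(u)\big).
\]
Define
\[
M_n(t)=n^{-1/2}\sum_i\one\{e_i\le t\}\big(\one\{S_i>t-e_i\}-\Fb(t-e_i)\big).
\]
Then
\[
Q_n(t)\ge\sum_i\one\{\sigma_i\le t<e_i+S_i\}=n^{1/2}M_n(t)+\int\Big(A_n(t-s,t]+\#\{i:\sigma_i\le t-s<e_i\}\Big)F(ds).
\]
In other words,
\begin{equation}\label{prelim}
X_n\ge G_n-B+P(X_n^+\wedge Y_n),\qquad G_n(t):=M_n(t)+\int\frac{A_n(t-s,t]-\mu\lambda_{n,B}s}{n^{1/2}}F(ds).
\end{equation}

\emph{Step 2: the noise converges.} We use the following observation. Suppose measurable processes $\zeta_n$ converge in finite-dimensional distributions, and $\int\E\zeta_n(s)^2F(ds)$ is bounded in $n$. Then $\int\zeta_n\,dF$ converges jointly with them to the integral of the limit. Indeed, replacing $F$ by the empirical law of $m$ independent samples causes an $L^2$ error $O(m^{-1/2})$, uniformly in $n$.

By \eqref{renvar} and \eqref{lorden}, applied to the arrival process, $\Var A_n(t-s,t]\le2\mu n(1+c_A^2)s$. The functional central limit theorem for renewal processes and the observation show that the integral term in $G_n$ converges in finite-dimensional distributions. Its limit is a centered Gaussian process with covariance $c_A^2\mu\int_0^\infty\Fb(u)\Fb(u+|t|)du$.

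Given the arrival process, the summands of $M_n(t)$ are martingale differences in $i$, bounded by $n^{-1/2}$. For $t\le t'$, the predictable covariation of $M_n(t)$ and $M_n(t')$ is $n^{-1}\sum_i\Gamma(e_i)$, where
\[
\Gamma(u)=\one\{u\le t\}F(t-u)\Fb(t'-u).
\]
This converges in probability to $\mu\int\Gamma$. For continuous functions of compact support in place of $\Gamma$, that follows from the law of large numbers and $|e_i-\sigma_i|\le n^{-1/4}$. It extends to all integrable functions because the $e_i$ form a stationary point process of intensity at most $\mu n$. For the same reason, the jobs with $\sigma_i<-K$ contribute a variance which tends to $0$ as $K\to\infty$, uniformly in $n$.

We may therefore apply the martingale central limit theorem \cite[Corollary 3.1]{HH} conditionally on the arrivals. It shows that $M_n$ is asymptotically Gaussian, with covariance $\mu\int_0^\infty F(u)\Fb(u+|t|)du$, and asymptotically independent of the arrivals. Thus $G_n\to G$ in finite-dimensional distributions. The same estimates give $\sup_n\E G_n(0)^2<\infty$.

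\emph{Step 3: conclusion.} Let $X_n^{(1)}=G_n-B$ and $X_n^{(m+1)}=G_n-B+P((X_n^{(m)})^+\wedge Y_n)$. By \eqref{prelim}, $X_n\ge X_n^{(m)}$ for every $m$. By induction and the observation in Step 2, $X_n^{(m)}$ is bounded in $L^2$ and converges, jointly with $G_n$, to the $m$th iterate $X^{(m)}$ in the definition of $X$. By \eqref{littlen},
\[
\lim_{n\to\infty}\E\big|X_n^{(m)}(0)^--X_n(0)^-\big|=\E[X^{(m)}(0)^-]-B .
\]
The right side tends to $0$ as $m\to\infty$, by Lemma~\ref{little}. Hence $X_n(0)^-$ converges in law to $I(0)$. For $x\ge0$ this gives
\[
\liminf_n\pr(X_n(0)<-x)\ge\pr(X(0)<-x).
\]
In the other direction,
\[
\limsup_n\pr(X_n(0)\le-x)\le\inf_m\pr(X^{(m)}(0)\le-x)=\pr(X(0)\le-x).
\]
As $X(0)$ has no atom at $-x$, the proof is complete. \qed

\begin{thebibliography}{99}\small
\bibitem{AR} R. Aghajani and K. Ramanan. The limit of stationary distributions of many-server queues in the Halfin-Whitt regime. \emph{Math. Oper. Res.} 45 (2020), 1016--1055.
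\bibitem{BB} F. Baccelli and P. Br\'emaud. \emph{Elements of Queueing Theory}, 2nd ed. Springer, 2003.
\bibitem{BD} D. Blackwell and L. E. Dubins. A converse to the dominated convergence theorem. \emph{Illinois J. Math.} 7 (1963), 508--514.
\bibitem{Borell} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12 (1974), 239--252.
\bibitem{Bor} A. A. Borovkov. Limit laws for queueing processes in multichannel systems. \emph{Sibirsk. Mat. \v{Z}.} 8 (1967), 983--1004.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{DVJ} D. J. Daley and D. Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vol. I, 2nd ed. Springer, 2003.
\bibitem{GG} D. Gamarnik and D. A. Goldberg. Steady-state $GI/GI/n$ queue in the Halfin-Whitt regime. \emph{Ann. Appl. Probab.} 23 (2013), 2382--2419.
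\bibitem{GM} D. Gamarnik and P. Mom\v{c}ilovi\'c. Steady-state analysis of a multiserver queue in the Halfin-Whitt regime. \emph{Adv. in Appl. Probab.} 40 (2008), 548--577.
\bibitem{G} D. A. Goldberg. On the steady-state probability of delay and large negative deviations for the $GI/GI/n$ queue in the Halfin-Whitt regime. arXiv:1307.0241.
\bibitem{GL} D. A. Goldberg and Y. Li. Heavy-tailed queues in the Halfin-Whitt regime. arXiv:1707.07775.
\bibitem{HW} S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.} 29 (1981), 567--588.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{Hong} Y. Hong. An interpretable universal bound for multiserver queues via a leave-one-out technique. arXiv:2510.11015.
\bibitem{HoW} Y. Hong and W. Wang. Sharp waiting-time bounds for multiserver jobs. \emph{Stochastic Systems} (2024).
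\bibitem{JMM} P. Jelenkovi\'c, A. Mandelbaum and P. Mom\v{c}ilovi\'c. Heavy traffic limits for queues with many deterministic servers. \emph{Queueing Syst.} 47 (2004), 53--69.
\bibitem{KW} J. Kiefer and J. Wolfowitz. On the theory of queues with many servers. \emph{Trans. Amer. Math. Soc.} 78 (1955), 1--18.
\bibitem{LG} Y. Li and D. A. Goldberg. Simple and explicit bounds for multiserver queues with $1/(1-\rho)$ scaling. \emph{Math. Oper. Res.} (2025), doi:10.1287/moor.2022.0131; arXiv:1706.04628.
\bibitem{Lorden} G. Lorden. On excess over the boundary. \emph{Ann. Math. Statist.} 41 (1970), 520--527.
\bibitem{MM} A. Mandelbaum and P. Mom\v{c}ilovi\'c. Queues with many servers: the virtual waiting-time process in the QED regime. \emph{Math. Oper. Res.} 33 (2008), 561--586.
\bibitem{Pet} K. Petersen. \emph{Ergodic Theory}. Cambridge University Press, 1983.
\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
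\bibitem{PR} A. A. Puhalskii and J. E. Reed. On many-server queues in heavy traffic. \emph{Ann. Appl. Probab.} 20 (2010), 129--195.
\bibitem{Reed} J. Reed. The $G/GI/N$ queue in the Halfin-Whitt regime. \emph{Ann. Appl. Probab.} 19 (2009), 2211--2269.
\bibitem{W04} W. Whitt. A diffusion approximation for the $G/GI/n/m$ queue. \emph{Oper. Res.} 52 (2004), 922--941.
\bibitem{W05} W. Whitt. Heavy-traffic limits for the $G/H_2^*/n/m$ queue. \emph{Math. Oper. Res.} 30 (2005), 1--27.
\end{thebibliography}
\end{document}
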